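\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varpi}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title{Even very stable upward flows for all quasi-split real forms}
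\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the even very stable Higgs bundles of Borel type for every semisimple group and every quasi-split real form, inner or outer. For $\GL_n$, Gonz\'alez and Hausel showed that they correspond to even minuscule weights. We find that this description fails in every Dynkin type other than $A$, and we determine the correct list. For the classical groups we also solve the problem when the sign $-1$ is replaced by an arbitrary root of unity.
\end{abstract}

\section{Introduction}

Let $C$ be a smooth projective complex curve of genus at least $2$, and let $G$ be $\GL_n$ or a connected semisimple complex group. The group $\T=\C^\times$ acts on the moduli space $\M$ of $G$-Higgs bundles on $C$ by rescaling the Higgs field. Hausel and Hitchin \cite{HH} call a smooth fixed point $\E$ \emph{very stable} when its upward flow
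$$W^+_\E=\{\mathcal F\in\M:\lim_{\lambda\to0}\lambda\cdot\mathcal F=\E\}$$
is closed, and they classify such points of type $(1,\dots,1)$ for $\GL_n$. For general $G$ the analogous fixed points are those of \emph{Borel type}. Their Higgs field has one nonzero component $b_i$ for each simple root, and its zeros are recorded by the dominant coweights
$$\mu(c)=\sum_i\operatorname{ord}_c(b_i)\,\om_i\qquad(c\in C),$$
where the $\om_i$ are the fundamental coweights. Gonz\'alez \cite{Go} proved that such a point is very stable exactly when every $\mu(c)$ is minuscule.

Gonz\'alez and Hausel studied the same question inside the fixed locus of $(E,\Phi)\mapsto(E,-\Phi)$. They call $\E$ \emph{even very stable} when the part of $W^+_\E$ in this locus is closed.

\begin{theorem}[{\cite[Section 3]{GH}}]\label{old}
A stable fixed point of type $(1,\dots,1)$ for $\GL_n$ is even very stable if and only if $b_2\cdots b_{n-2}$ has simple zeros and $b_i,b_j$ have no common zero for $i-j$ odd. Equivalently, every $\mu(c)$ is even minuscule.
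\end{theorem}

Here a dominant coweight $\mu$ is \emph{$r$-minuscule} (\emph{even minuscule} if $r=2$) when there is no dominant $\nu\ne\mu$ such that $\mu-\nu$ is a sum of coroots of positive roots of height divisible by $r$.

In this paper we take a root of unity $\zeta$ and a pinned automorphism $\sigma$ of $G$, and consider
$$\theta:\M\to\M,\qquad\theta(E,\Phi)=(\sigma E,\zeta\,\sigma\Phi).$$
We say that $\E\in\M^\theta$ is \emph{$\theta$-very stable} if $W^+_\E\cap\M^\theta$ is closed. The \emph{even} case is $\zeta=-1$, $\sigma^2=1$. There $\M^\theta$ is described by Higgs bundles for real forms \cite{GR}, and the points of Borel type belong to the quasi-split form in the inner class of $\sigma$.

Write $\mu\preceq\lambda$ if $\lambda-\mu$ is dominant. We number the simple roots as in \cite{Bo}, mark the case $\sigma\ne1$ by a superscript $2$, and write $\vp_a$ for the sum of the orbit of $\om_a$ under the diagram involution. Our main result is the following.

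\begin{theorem}\label{main}
Let $G$ be simple, $\zeta=-1$ and $\sigma^2=1$. A smooth fixed point $\E\in\M^\theta$ of Borel type is $\theta$-very stable if and only if, for every $c\in C$, we have $\mu(c)\preceq\lambda$ for some $\lambda$ in the table below. In the table $p,q\ge0$ are arbitrary integers and $a$ is an arbitrary node.
\end{theorem}

\begin{center}\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll}
\hline
type & real form & $\lambda$\\ \hline
$A_{n-1}$ & $\mathfrak{su}(\lfloor\frac n2\rfloor,\lceil\frac n2\rceil)$ & $p\om_1+\om_a+q\om_{n-1}$, with $p=0$ if $a$ is even, $q=0$ if $n-a$ is even\\
$B_n$, $n\ge2$ & $\so(n,n+1)$ & $\om_a$,\ \ $p\om_1$,\ \ $p\om_n$;\quad if $n$ is even, $\om_1+p\om_n$;\\
 & & if $n=3$, $2\om_2$ and $\om_2+\om_3$\\
$C_n$, $n\ge4$ even & $\mathfrak{sp}(2n,\R)$ & $\om_a$,\ \ $p\om_1+\om_a$ ($a$ odd),\ \ $p\om_n$,\ \ $p\om_1+\om_n$,\ \ $\om_2+\om_n$;\\
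 & & if $n=4$, $p\om_1+2\om_3$\\
$C_n$, $n\ge3$ odd & $\mathfrak{sp}(2n,\R)$ & $\om_a$,\ \ $p\om_1+\om_a$ ($a$ odd),\ \ $p\om_1+q\om_n$,\ \ $p\om_1+\om_3+\om_n$;\\
 & & if $n=3$, $2\om_2$\\
$D_n$, $n\ge4$ even & $\so(n,n)$ & $\om_a$,\ \ $p\om_1+q\om_{n-1}$,\ \ $p\om_1+q\om_n$,\ \ $p\om_{n-1}+q\om_n$\\
$D_n$, $n\ge5$ odd & $\so(n-1,n+1)$ & $\om_a$,\ \ $\om_2+\om_{n-1}$,\ \ $\om_2+\om_n$,\ \ $p\om_{n-1}+q\om_n$\\
$E_6$ & $E_{6(2)}$ & $\om_1$,\ \ $\om_6$,\ \ $2\om_2$,\ \ $\om_2+\om_3$,\ \ $\om_2+\om_5$\\
$E_7$ & split & $\om_1$,\ \ $\om_2$,\ \ $\om_6$,\ \ $p\om_7$\\
$E_8$ & split & $\om_1$,\ \ $\om_8$\\
$F_4$ & split & $2\om_1$,\ \ $\om_3$,\ \ $2\om_4$\\
$G_2$ & split & $p\om_2$\\ \hline
${}^2A_{2n-1}$, $n\ge2$ & $\mathfrak{sl}(2n,\R)$ & $\vp_a$,\ \ $p\vp_n$,\ \ $\vp_1+\vp_n$\\
${}^2A_{2n}$ & $\mathfrak{sl}(2n+1,\R)$ & $\vp_a$;\quad if $n=1$, $2\vp_1$\\
${}^2D_n$, $n\ge4$ even & $\so(n-1,n+1)$ & $\vp_a$;\quad if $n=4$, $2\vp_2$ and $\vp_2+\vp_3$\\
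${}^2D_n$, $n\ge5$ odd & $\so(n,n)$ & $\vp_a$,\ \ $p\vp_1$,\ \ $\vp_1+\vp_{n-1}$\\
${}^2E_6$ & split & $\om_2$,\ \ $\om_1+\om_6$\\ \hline
\end{tabular}
\end{center}

The semisimple case follows at once (Remark~\ref{semisimple}). In every type other than $A$ the list for $\sigma=1$ contains coweights that are not even minuscule (Proposition~\ref{fail}).

The method is not restricted to involutions. The end of \cite[Section 3]{GH} indicates, without proof, that the results for $\GL_n$ should largely carry over to roots of unity of higher order. We prove this for the classification, and treat the other classical groups as well.

\begin{theorem}\label{cyclic}
Let $\zeta$ have order $r$ and let $\E\in\M^\theta$ be a smooth fixed point of Borel type.
\begin{enumerate}
\item In type $A$ with $\sigma=1$, the point $\E$ is $\theta$-very stable if and only if every $\mu(c)$ is $r$-minuscule.
\item In types $B$, $C$, $D$, ${}^2A$ and ${}^2D$, it is $\theta$-very stable if and only if every basic seed of every $\mu(c)$ is blocked. This is an explicit numerical condition, given in Definitions~\ref{blocked} and~\ref{blockedD}.
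\end{enumerate}
\end{theorem}

In Section~\ref{flows} we use Hecke transformations, as in \cite{HH,GH,Go}, to write the nilpotent part of $W^+_\E$ as a product of local cones. In Section~\ref{coweights} we apply Borel's fixed point theorem to these cones. This reduces the problem to deciding whether certain lowest weight vectors, which we call seeds, extend to curves. For $\GL_n$ with $\sigma=1$ every basic seed extends. For other groups there are quadratic and cubic obstructions, and these account for the irregular entries in the table. Section~\ref{even} completes the proof of Theorem~\ref{main}.

We only consider fixed points of Borel type; see \cite{PN} for some other types and \cite{Go2} for the parabolic setting. For exceptional groups outside the even case, and for triality, we obtain a criterion but no list (Remark~\ref{open}).

\section{Upward flows of Borel type}\label{flows}

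\subsection{Fixed points and filtrations}

Fix a Borel subgroup $B=TU$ with Lie algebra $\fb=\mathfrak t\oplus\fu$ and simple roots $\alpha_i$. Fix root vectors $f_i\in\g_{-\alpha_i}$, permuted by $\sigma$, and put $f=\sum f_i$ and $\rho=\sum\om_i$. Coweights are those of the adjoint group. Let $\g=\bigoplus\g_k$ be the grading by height. We use three facts due to Kostant \cite{Ko,Ko2}.
\begin{itemize}
\item The map $u\mapsto\Ad(u^{-1})f$ is an isomorphism from $U$ onto the variety of nilpotent elements of $f+\fb$.
\item The element $f$ lies in exactly one parabolic subalgebra of each conjugacy class.
\item The map $\ad f:\g_k\to\g_{k-1}$ is onto unless $k$ is the degree of a basic invariant of $\g$.
\end{itemize}

A fixed point $\E$ of \emph{Borel type} is given by a $T$-bundle $E_T$ and a Higgs field $\sum b_i$, with nonzero sections $b_i\in H^0(C,E_T(\g_{-\alpha_i})\otimes K)$. Here $K$ is the canonical bundle. By \emph{smooth} we mean stable and simple. Then $W^+_\E$ is a locally closed affine space, contracted to $\E$ by $\T$, and it has the following description.

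\begin{proposition}[{\cite[Proposition 3.4]{HH}, \cite[Section 3]{Go}}]\label{filtration}
A $G$-Higgs bundle $(E,\Phi)$ defines a point of $W^+_\E$ if and only if it has a reduction $E_B$ to $B$ such that $\Phi\in H^0(C,E_B(\g_{-1}\oplus\fb)\otimes K)$ and the graded object $(E_B/U,\ \Phi\bmod\fb)$ is isomorphic to $(E_T,\sum b_i)$.
\end{proposition}

It does not matter whether this isomorphism is required over $T$ or only over $G$, since a regular nilpotent lies in a single Borel subalgebra.

Suppose that $\theta\E\cong\E$. The Hitchin map $h$ is proper, so the affine cone $W^+_\E\cap\M^\theta$ is closed in $\M$ exactly when $h$ is finite on it. Thus $\E$ is $\theta$-very stable if and only if it is the only $\theta$-fixed point of $W^+_\E\cap h^{-1}(0)$.

\subsection{Hecke transformations}

Let $\OO=\C[[t]]$. For a dominant coweight $\mu$ put
$$\fu^\mu=\bigoplus_{\alpha>0}t^{\alpha(\mu)}\g_\alpha(\OO),\qquad \fb^\mu=\mathfrak t(\OO)\oplus\fu^\mu,\qquad \fv_\mu=\bigoplus_{\alpha>0}\ \bigoplus_{0\le i<\alpha(\mu)}t^i\g_\alpha,$$
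and $U^\mu=\exp\fu^\mu$. By induction on the height, $\exp$ identifies $\fv_\mu$ with $U(\OO)/U^\mu$. Since $[\fu^\mu,f]\subset\fb^\mu$, we can define a closed subvariety
$$Z_\mu=\{uU^\mu:\Ad(u^{-1})f\in f+\fb^\mu\}\subset\fv_\mu .$$
It is a cone for the action of $\rho(\C^\times)$, which has positive weights. We also write $\theta$ for the automorphism $\Ad\rho(\zeta)\circ\sigma$ of $\g$. It acts on $Z_\mu$ when $\sigma\mu=\mu$.

\begin{definition}
A $\sigma$-invariant dominant coweight $\mu$ is \emph{$\theta$-very stable} if $Z_\mu^\theta=\{0\}$, and \emph{$\theta$-wobbly} otherwise.
\end{definition}

\begin{proposition}\label{local}
Let $\E\in\M^\theta$ be a smooth fixed point of Borel type. Then each $\mu(c)$ is $\sigma$-invariant, and there is a $\theta$-equivariant bijection
$$W^+_\E\cap h^{-1}(0)\cong\prod_{c\in C}Z_{\mu(c)}$$
sending $\E$ to $0$. Hence $\E$ is $\theta$-very stable if and only if every $\mu(c)$ is.
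\end{proposition}

\begin{proof}
We first show that the reduction in Proposition~\ref{filtration} is unique. Two reductions give filtrations $F^k=E_B(\g_{\ge k})$ and $F'^k$ of $\ad E$. Let $s\ge0$ be minimal with $F^k\subset F'^{k-s}$ for all $k$. The identity induces a nonzero endomorphism of degree $-s$ of the graded Higgs bundle $\ad\E$. This Higgs bundle is polystable, so its endomorphism algebra is semisimple, and the trace form pairs degrees $-s$ and $s$ perfectly. By $\mathfrak{sl}_2$-theory no nonzero linear map $\g\to\g$ of positive degree commutes with $\ad f$. So $s=0$ and the reductions agree. In particular $\theta\E\cong\E$ gives an isomorphism of the graded objects, whence $\sigma\mu(c)=\mu(c)$.

Now let $(E,\Phi)\in W^+_\E$ be nilpotent. The isomorphism of its graded object with $(E_T,\sum b_i)$ is unique up to the centre of $G$. Away from the zeros of the $b_i$, Kostant's first fact lifts it uniquely to an isomorphism $(E_B,\Phi)\cong(E_T\times_TB,\sum b_i)$. So $(E,\Phi)$ is a Hecke transformation of $\E$ at these zeros, by elements of $U$. Conversely, by Proposition~\ref{filtration}, every such transformation with holomorphic Higgs field is a nilpotent point of $W^+_\E$.

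Choose a coordinate $t$ at $c$. Over the punctured formal disc, trivialise $E_T$ modulo the centre so that $\sum b_i=f\,dt$. The sections of $E_T(\fb)$ and $E_T(U)$ that are regular at $c$ become $\fb^\mu$ and $U^\mu$, where $\mu=\mu(c)$. So the transformations at $c$ are the cosets $uU^\mu$ with $u\in U(\C((t)))$ and $\Ad(u^{-1})f\in f+\fb^\mu$. Kostant's first fact forces $u\in U(\OO)$, so these cosets form $Z_\mu$.

Finally, $\theta(E,\Phi)$ is the transformation of $\theta\E$ by $\sigma(u)$. The Higgs field of $\theta\E$ is $\zeta f\,dt$, so the isomorphism $\theta\E\cong\E$ is $\rho(\zeta)$ in our trivialisation. This proves equivariance.
\end{proof}

\section{Very stable coweights}\label{coweights}

From now on $\mu=\sum m_i\om_i$ is dominant and $\sigma$-invariant, and we drop the prefix $\theta$ from ``very stable'' and ``wobbly''. The \emph{degree} of $\g_\alpha$ is $\alpha(\mu)$. We write $\g_k^d$ for the part of $\g$ of height $k$ and degree $d$, and $f^0=\sum_{m_i=0}f_i$ for the degree zero part of $f$.

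\begin{definition}
Let $k,j\ge1$. A \emph{seed} of type $(k,j)$ is a nonzero $\theta$-fixed vector $x\in\g_k^{j+1}$ with $[f^0,x]=0$. It \emph{extends} if there is a $\theta$-fixed $y=\sum_{s\ge k}y_s$, with $y_s\in\g_s$, $y_k=x$, and $y_s=0$ unless $sj/k\in\mathbb Z$, such that
\begin{equation}\label{ext}
e^{-\ad y}f\in f+\bigoplus_{s\ge k}\g_{s-1}^{\le sj/k}.
\end{equation}
\end{definition}

The equation $[f^0,x]=0$ is exactly the component $s=k$ of \eqref{ext}.

\begin{proposition}\label{criterion}
The coweight $\mu$ is wobbly if and only if it has a seed that extends.
\end{proposition}

\begin{proof}
An extension gives the point $\exp(\sum t^{sj/k}y_s)U^\mu$ of $Z^\theta_\mu$. It is nonzero because $t^jx\notin\fu^\mu$.

Conversely, suppose that the projective variety $(Z^\theta_\mu\setminus0)/\rho(\C^\times)$ is not empty. The rotations $t\mapsto\lambda t$ preserve $Z_\mu$. So does conjugation by $\rho(1+t\OO)$, which multiplies $f$ by units of $\OO$. These two groups commute with $\theta$ and $\rho(\C^\times)$, and together they act through a connected solvable algebraic group. By Borel's fixed point theorem they preserve a nonzero $\rho(\C^\times)$-orbit. This orbit is isomorphic to $\C^\times$, so the unipotent group $\rho(1+t\OO)$ fixes it pointwise.

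Take a point of the orbit and let $k$ be the lowest height occurring in it. As the orbit is stable under rotation, the point has the form $\sum t^{sj/k}y_s\in\fv_\mu$ with $y_s\in\g_s$ and $j\ge0$. Then $y=\sum y_s$ satisfies \eqref{ext}, and $y_k\in\g^{>j}$. Conjugation by $\rho(1+t)$ multiplies $t^jy_k$ by $(1+t)^k$, and must fix it modulo $\fu^\mu$. Hence $t^{j+1}y_k\in\fu^\mu$, so $y_k\in\g^{j+1}$.

It remains to exclude $j=0$. In that case both $f$ and $e^{-\ad y}f$ lie in the parabolic subalgebra $\g^{\le0}$, so $e^y$ normalises it. This is impossible for $0\ne y\in\g^{>0}$.
\end{proof}

The component of $e^{-\ad y}f$ of height $2k-1$ is $[f,y_{2k}]+\frac12[x,[x,f]]$. So a seed that extends satisfies
\begin{equation}\label{quad}
[x,[x,f]]\in[f,\g_{2k}]+\g_{2k-1}^{\le2j}.
\end{equation}
The next two lemmas produce wobbly coweights.

\begin{lemma}\label{extend}
A seed $x$ of type $(k,j)$ extends in each of the following cases.
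\begin{enumerate}
\item[(a)] $(\ad x)^{m_i+1}f_i=0$ whenever $m_i>0$.
\item[(b)] There is a pinned automorphism $\iota$ of $\g$ with $\sigma\in\langle\iota\rangle$, $\iota\mu=\mu$ and $\iota x=\eta x$, such that for every $l\ge2$ the $\eta^l$-eigenspace of $\iota$ in $\g_{lk-1}$ lies in $[f,\g_{lk}]+\g_{lk-1}^{\le lj}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) take $y=x$. The vector $(\ad x)^lf_i$ has degree $l(j+1)-m_i$, which is at most $lj$ for $l\le m_i$.

In case (b) we choose $y_{lk}$ inductively in the $\eta^l$-eigenspace of $\iota$, which makes it $\theta$-fixed. The component of $e^{-\ad y}f$ of height $lk-1$ is $[f,y_{lk}]$ plus a vector in the $\eta^l$-eigenspace that depends only on the earlier choices. By hypothesis we can make this sum have degree at most $lj$.
\end{proof}

\begin{lemma}\label{monotone}
If $\mu$ is wobbly, so is $\mu+\lambda$ for every $\sigma$-invariant dominant $\lambda$. If the restriction of $\mu$ to a $\sigma$-stable Dynkin subdiagram is wobbly, so is $\mu$.
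\end{lemma}

\begin{proof}
For $s\in\C$ let $\fb(s)=\mathfrak t[t]\oplus\bigoplus_{\alpha>0}t^{\alpha(\mu)}(t-s)^{\alpha(\lambda)}\g_\alpha[t]$. The cones
$$Z(s)=\{y\in\fv_{\mu+\lambda}^\theta:e^{-\ad y}f\in f+\fb(s)\}$$
form a closed family over $\C$ with $Z(0)=Z^\theta_{\mu+\lambda}$. For $s\ne0$ the Chinese remainder theorem, applied height by height, gives $Z(s)\cong Z_\mu^\theta\times Z_\lambda^\theta$. The set of $s$ with $Z(s)\ne\{0\}$ is closed, since weighted projective spaces are proper. This proves the first claim.

For the second, an extension $y$ in the Levi subalgebra of the subdiagram commutes with the remaining $f_i$. So it is an extension in $\g$.
\end{proof}

\begin{remark}\label{semisimple}
For $\theta=1$ we recover the theorem of \cite{Go}. A minuscule coweight has no seeds. Otherwise a lowest root vector of top degree $j+1\ge2$ is a seed, and (b) holds because $lj\ge j+1$.

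In general $Z_\mu$ is a product over the simple factors of $\g$. If $\sigma$ permutes $d$ factors cyclically, their contribution to $Z^\theta_\mu$ is the fixed locus of $\theta^d$ for one of them. So in the even case a coweight of a semisimple group is very stable exactly when it is as in Theorem~\ref{main} on each $\sigma$-stable factor and minuscule on the other factors.
\end{remark}

\subsection{$r$-minuscule coweights of $\GL_N$}

Let $v_1,\dots,v_N$ be the standard basis of $\C^N$ and $f_i=E_{i+1,i}$. We call $i$ a \emph{wall} of multiplicity $m_i$ if $m_i>0$, and we count walls with multiplicity. For a wall $a$, let $a^-$ be the previous wall (or $0$) and $a^+$ the next one (or $N$). An interval $[p,q]\subset[1,N]$ has \emph{length} $q-p+1$ and \emph{crosses} the walls $i$ with $p\le i<q$. Their number is the degree of $E_{pq}$.

The Jordan blocks of $f^0$ are the intervals between consecutive walls. Listing the homomorphisms between two blocks, we see that the kernel of $\ad f^0$ in positive degrees has the basis
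\begin{equation}\label{range}
x_{a,b,k}=\sum_{p=b-k+1}^{a}E_{p,p+k},\qquad a\le b\text{ walls},\quad b-a<k\le\min(b-a^-,\,b^+-a).
\end{equation}
The vector $x=x_{a,b,k}$ has height $k$ and degree $m_a+\dots+m_b$, and
\begin{equation}\label{bracket}
[f,x]=E_{a+1,a+k}-E_{b-k+1,b}.
\end{equation}
Moreover $x^2=0$, and for a wall $i$ we have $xf_ix=0$ unless $i=a=b$. So $x$ satisfies condition (a) of Lemma~\ref{extend} whenever its degree is at least $2$. The resulting curves are analogues of the Hecke curves of \cite{HH,GH}.

\begin{proposition}
Let $\sigma=1$ and let $\zeta$ have order $r$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\mu$ is wobbly.
\item[(ii)] There are $a\le b$ with $\om_a+\om_b\preceq\mu$, and a multiple $k$ of $r$, such that $b-a<k\le\min(b,N-a)$.
\item[(iii)] $\mu$ is not $r$-minuscule.
\end{enumerate}
\end{proposition}

\begin{proof}
A wobbly coweight has a seed, so \eqref{range} gives (ii). Conversely, under (ii) the seed $x_{a,b,k}$ of $\om_a+\om_b$ extends, and Lemma~\ref{monotone} gives (i). With $\om_0=\om_N=0$ we also have $\om_a+\om_b-\om_{b-k}-\om_{a+k}=\sum_{p=b-k+1}^a(e_p-e_{p+k})$, so (ii) implies (iii).

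Assume (iii). There is a dominant $\nu\ne\mu$ with $\mu-\nu=\sum_{i=1}^{N-r}c_i(e_i-e_{i+r})$ and all $c_i\ge0$. Put $c_i=0$ for all other integers $i$, and $D_i=c_{i+1}-c_i$. Dominance of $\nu$ says that $m_i\ge D_{i-r}-D_i$. Let $D_p$ and $D_q$ be the first and last nonzero terms. Then $D_p>0>D_q$ and $0\le p<q\le N-r$.

Let $b$ be the first of $p+r,p+2r,\dots$ with $D_b\le0$, and let $a$ be the first of $q,q-r,\dots$ with $D_{a-r}\ge0$. Then $D_{b-r}>0>D_a$. It follows that $p<a\le q$, that $p+r\le b<q+r$, and that $\om_a+\om_b\preceq\mu$, also when $a=b$. If $a\le b$, then (ii) holds with $k=\min(b-p,\,q+r-a)$. If $a>b$, then $r\le b<a\le N-r$. So the interval $(a-b,\min(a,N-b)]$ contains $r$ consecutive integers, and (ii) holds for the pair $b<a$.
\end{proof}

With Proposition~\ref{local} this proves the first part of Theorem~\ref{cyclic}. The case $r=2$ gives Theorem~\ref{old} and the first row of the table.

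\subsection{Types $B$, $C$ and ${}^2A$}

The pinned involution of $\gl_N$ is $\iota(E_{pq})=(-1)^{q-p+1}E_{N+1-q,N+1-p}$. In type ${}^2A$ we have $\sigma=\iota$. In types $B$ and $C$ we have $\sigma=1$ and $\g=\gl_N^\iota$, with $N$ odd and even respectively, and with the same $f$ and $\rho$. In all three cases $\mu$ is a coweight of $\gl_N$ with $m_i=m_{N-i}$. The $\vp_a$ with $a\le N/2$ are the fundamental coweights of $\gl_N^\iota$.

Take $a,b,k$ as in \eqref{range} with $a+b\le N$ and $j:=m_a+\dots+m_b-1\ge1$. Assume $\zeta^k=1$ in types $B$ and $C$, and $\zeta^k=\pm1$ in type ${}^2A$. Put
$$x=x'-\ep x'',\qquad x'=x_{a,b,k},\quad x''=x_{N-b,N-a,k},\quad\ep=(-\zeta)^k.$$
If $x\neq0$ we call it the \emph{basic seed} $(a,b,k)$. Since $\iota x'=(-1)^{k+1}x''$, every seed is a linear combination of basic seeds of the same type. Put $a'=a$ if $m_a\ge2$, and $a'=a^+$ otherwise.

\begin{definition}\label{blocked}
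The basic seed $(a,b,k)$ is \emph{blocked} if one of the following holds.
\begin{enumerate}
\item[(B1)] $2b=N$,\quad $m_b=1$,\quad $2k>N-a$.
\item[(B2)] $b^+=N-b$,\quad $2k>N-2a$,\quad $2k>N-a'$.
\item[(B3)] $b^+=N-b$,\quad $2k>N-2a$,\quad $3k>N-a$,\quad $j=1$,\quad $\ep=1$.
\end{enumerate}
\end{definition}

We record two computations. First let $a+b<N$. The matrix $x'$ sends $v_{b+1},\dots,v_{a+k}$ to $v_{b-k+1},\dots,v_a$. The matrix $x''$ sends $v_{N-a+1},\dots,v_{N-b+k}$ to $v_{N-a-k+1},\dots,v_{N-b}$. Each source begins a Jordan block and each image ends one. Hence for every wall $i$
\begin{equation}\label{products}
\begin{gathered}
x''x'=x''f_ix'=0,\qquad x'f_ix''\ne0\iff i=b=N/2,\\
x'x''\ne0\iff b^+=N-b\text{ and }2k>N-2a .
\end{gathered}
\end{equation}

Second, let $\tau$ be the sum of the matrix entries. On $(\gl_N)_{s-1}$ its kernel is $[f,(\gl_N)_s]$, and $\tau\circ\iota=(-1)^s\tau$. So condition (b) of Lemma~\ref{extend} holds for a given $l$ if $\ep^l=-1$, or if some interval of length $lk$ crosses at most $lj$ walls. It also holds if there are at most $lj$ walls altogether.

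\begin{proposition}\label{wobbly}
If some basic seed is not blocked, then $\mu$ is wobbly.
\end{proposition}

\begin{proof}
If $a+b=N$, then $x=2x'$ and (a) holds. Let $a+b<N$. If $x'x''=0$, then $x^2=0$, so $(\ad x)^3=0$ and $(\ad x)^2f_i=-2xf_ix$. By \eqref{products}, condition (a) then holds unless $2b=N$ and $m_b=1$.

In the remaining cases we pass to a coweight $\mu'\preceq\mu$ for which $x$ is still a seed, and check (b). This suffices by Lemma~\ref{monotone}.
\begin{itemize}
\item Let $2b=N$ and $m_b=1$. Take $\mu'=\vp_a+\vp_b$, which has three walls and $j=1$. As (B1) fails, $[1,2k]$ crosses at most two walls.
\item Let $x'x''\ne0$ and $j\ge2$. Take $\mu'=\vp_a+\vp_{a'}+\vp_b$, which has six walls and $j=2$. As (B2) fails, $[1,2k]$ crosses at most four walls.
\item Let $x'x''\ne0$ and $j=1$, so that $a'=b$. Take $\mu'=\vp_a+\vp_b$, which has four walls. As (B2) fails, $[1,2k]$ crosses at most two walls. As (B3) fails, either $\ep=-1$ or $[1,3k]$ crosses at most three walls.\qedhere
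\end{itemize}
\end{proof}

\begin{proposition}\label{stable}
If every basic seed is blocked, then $\mu$ is very stable.
\end{proposition}

\begin{proof}
In a blocked seed, $b$ is the last wall not exceeding $N/2$ and $a$ is the first wall exceeding $b-k$. So there is at most one basic seed of each height, and it suffices to show that a blocked seed does not extend.

In cases (B1) and (B2) we have $a<b$. In case (B2) we also have $m_a=1$, because \eqref{range} gives $2k\le b+(N-b-a)=N-a$. By \eqref{products}, the vector $[x,[x,f]]$ equals
$$2\ep E_{b-k+1,b+k}\quad\text{in case (B1)},\qquad-\ep\,(E_{a+1,a+2k}+E_{N-a-2k+1,N-a})\quad\text{in case (B2)}.$$
So $\tau$ does not vanish on it. In case (B1), an interval of length $2k$ crosses all $2j+1$ walls from $a$ to $N-a$. In case (B2), it crosses the $2j$ walls from $a'$ to $N-a'$ and at least one of $a$, $N-a$. Thus $\g_{2k-1}^{\le2j}=0$ in both cases, and \eqref{quad} fails.

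In case (B3), suppose that $y$ is an extension and write $\Phi=e^{-\ad y}f=f+\sum_{p\le q}c_{[p,q]}E_{pq}$. Then $c_I=0$ unless, for some $l$, the interval $I$ has length $lk$ and crosses at most $l$ walls. For the principal submatrix $\Phi_J$ on an interval $J$, expansion in cycles gives
$$\Delta_J:=\det(1-s\Phi_J)=\sum_{\mathcal I}\prod_{I\in\mathcal I}\bigl(-c_I\,s^{|I|}\bigr),$$
where $\mathcal I$ runs over the families of disjoint subintervals of $J$. We regard $\Delta_J$ as a polynomial in $s^k$. Put $L=\Delta_{[1,b]}$, $L'=\Delta_{[1,N-b]}$ and $M=\Delta_{[b+1,N-b]}$. From $3k>N-a$ and $k\le N-a-b$ we get $2k>b$. So $L$, $L'$ and $M$ have degrees at most $1$, $2$ and $1$.

No contributing family of total length at most $3k$ crosses both $b$ and $N-b$. Indeed, let $lk$ be the total length of the one or two members crossing these walls. They cross at most $l$ of the four walls $a,b,N-b,N-a$. If $l=2$ they lie in $[a+1,N-a]$, against $2k>N-2a$. If $l=3$ they lie in $[1,N-a]$ or in $[a+1,N]$, against $3k>N-a$.

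Since $y$ is $\theta$-fixed and $\ep=1$, the $c_I$ are invariant under the reflection of $[1,N]$. Since $\Phi$ is nilpotent, inclusion and exclusion now gives
$$1=\Delta_{[1,N]}\equiv L\,(2L'-LM)\pmod{s^{4k}}.$$
The right side has degree at most $3$, so this is an equality and $L=1$. But the part of $\Phi$ of height $k-1$ is $[f,x]$, so \eqref{bracket} gives $L=1+s^k$. This is a contradiction.
\end{proof}

\subsection{Types $D$ and ${}^2D$}

Let $\g=\so_{2n}$ with $n\ge4$, and let $\iota$ exchange the nodes $n-1$ and $n$. Up to $\iota$ there are two cases.

\emph{Case I: $\sigma=1$ and $m_n>0$.} We have $\fu\subset\gl_n\oplus\Lambda^2\C^n$, and we count $n$ as a wall. The kernel of $\ad f^0$ in positive degrees has a basis consisting of the $x_{a,b,k}\in\gl_n$ and the vectors
$$w_{a,b,k}=\sum_{\substack{p\le a,\ q\le b\\ p+q=2n-k}}(-1)^pv_p\wedge v_q,\qquad 0\le k-(2n-a-b)<\min(a-a^-,\,b-b^-).$$
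Here $a\le b$ are walls, $k$ is the height, and $k$ is odd if $a=b$. The \emph{basic seeds} are those basis vectors that have degree at least $2$ and satisfy $\zeta^k=1$.

\emph{Case II: $\sigma=\iota$ or $m_{n-1}=m_n=0$.} Put $N=2n-1$. The eigenspaces of $\iota$ are $\so_N$ and $\C^N\wedge v_0$, where $v_0$ is orthogonal to $\C^N$. We view $\mu$ as a coweight of $\so_N\subset\gl_N$. The \emph{basic seeds} are those of $\so_N$, together with those vectors $z_a=v_a\wedge v_0$, for walls $a<n$, that are seeds. The vector $z_a$ has height $k=n-a$ and degree $m_a+\dots+m_{n-1}$. It is $\theta$-fixed when $\zeta^k=1$ in type $D$, and when $\zeta^k=-1$ in type ${}^2D$.

\begin{definition}\label{blockedD}
In Case I the \emph{blocked} seeds are the $w_{a,n,k}$ with $m_n=1$ and $2k\ge2n-a$. In Case II they are the $z_a$ with $a'\ge2a$, and the blocked seeds $(a,b,k)$ of $\so_N$, except those with $\sigma=1$ and $k=n-a$.
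\end{definition}

\begin{proposition}
Propositions~\ref{wobbly} and~\ref{stable} hold in types $D$ and ${}^2D$.
\end{proposition}

\begin{proof}
\emph{Case I.} We have $f_n=v_{n-1}^*\wedge v_n^*$. The $x_{a,b,k}$ kill $v_n^*$, so they still satisfy (a). For $w=w_{a,b,k}$ we have $(\ad w)^3=0$, and $(\ad w)^2f_i=0$ for $i<n$. Also $(\ad w)^2f_n$ is a nonzero multiple of $w(v_{n-1}^*)\wedge w(v_n^*)$. So a basic seed $w$ satisfies (a) unless $m_n=1$, $a<b=n$ and $k>n-a$. These conditions hold for every blocked seed. They imply that $m_{n-1}=0$ and that $[w,[w,f]]$ is a nonzero multiple of $v_{n-k}\wedge v_{n-k+1}$.

If $2k<2n-a$, we pass to $\om_a+\om_n$. Then $j=1$ and the part of top degree is $\g^3=\Lambda^2\C^a$. Its heights are symmetric about $2n-a-1$, so $\ad f^0$ maps $\g^3_{2k}$ onto $\g^3_{2k-1}$. Hence (b) holds.

If $2k\ge2n-a$, then $\g_{2k-1}$ is spanned by vectors $v_p\wedge v_q$ with $p,q\le a$. These have degree at least $2j+1$. The functional $v_p\wedge v_q\mapsto(-1)^p$ vanishes on $[f,\g_{2k}]$, so \eqref{quad} fails. There is at most one blocked seed of height $k$, since $a$ is the first wall with $a\ge n-k$. This settles Case I.

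\emph{Case II.} An unblocked seed of $\so_N$ makes $\mu$ wobbly for $\so_N$, hence for $\g$. If $\sigma=1$ and a blocked seed of $\so_N$ has $k=n-a$, then $x_{a,b,k}$ is a seed of the Levi subalgebra $\gl_n$, so $\mu$ is wobbly. If $z_a$ is a seed with $a'<2a$, that is $2k\le N-a'$, we pass to $\vp_a+\vp_{a'}$ and apply (b) with $\eta=-1$ and $j=1$. The condition holds for $l=2$ because $[1,2k]$ crosses at most two walls. It holds for $l=3$ because $\C^N\wedge v_0$ has degrees at most $2$, and it is trivial for $l\ge4$.

Now suppose that all basic seeds are blocked. If $z_a$ and a blocked seed of $\so_N$ had the same type, then $\sigma=1$, and comparing degrees would show that the latter is $(a,b,n-a)$. This was excluded. So every seed is a multiple of a basic one.

For a blocked $z_a$, the vector $[z_a,[z_a,f]]$ is a nonzero multiple of $v_a\wedge v_{a+1}$. This is a root vector of $\so_N$ of odd height, so $\tau$ does not vanish on it. We have $2k>N-2a$ and $2k>N-a'$, so as in case (B2) every interval of length $2k$ crosses more than $2j$ walls. Projecting to $\so_N$, we see that \eqref{quad} fails for $z_a$, and likewise for the seeds satisfying (B2).

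Finally, an extension of a seed satisfying (B3) is also an extension for $\mu'=\vp_a+\vp_b$. Writing the corresponding point of $Z_{\mu'}$ in the coordinates $\fv_{\mu'}$, we may assume that $y_{lk}$ has $\mu'$-degrees greater than $l$. Since $\C^N\wedge v_0$ has degrees at most $2$, this forces $y\in\so_N$. The proof of Proposition~\ref{stable} excludes such an extension.
\end{proof}

With Proposition~\ref{local} this completes the proof of Theorem~\ref{cyclic}.

\section{Even very stable upward flows}\label{even}

We now take $\zeta=-1$ and $\sigma^2=1$, and prove Theorem~\ref{main}. By Proposition~\ref{local} we have to list the very stable coweights. We use Lemma~\ref{monotone} without further mention.

\subsection{Classical groups}

In types $B$, $C$ and ${}^2A$ put $n=\lfloor N/2\rfloor$. We have $\ep=1$. So the basic seeds are the triples in \eqref{range} of degree at least $2$ with $a+b<N$, where $k$ must be even in types $B$ and $C$. The coweights $\vp_a$ have none, and neither does $p\vp_n$ when $N=2n$. We go through the other sums of two $\vp$'s.

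\begin{itemize}
\item Let $\mu=2\vp_a$ with $2a<N$. The seeds are $(a,a,k)$ with $k\le\min(a,N-2a)$, and only (B3) can block them. In type ${}^2A$ the seed with $k=1$ is blocked only for $N=3$. In types $B$ and $C$ no multiple of $\vp_a$ has a seed if $a=1$ or $N-2a=1$. Otherwise $k=2$ gives a seed, which is blocked only for $(N,a)=(6,2),(7,2),(8,3)$. In these four blocked cases there is no other seed, so $2\vp_a$ is very stable, while $3\vp_a$ is wobbly.

\item Let $\mu=\vp_a+\vp_b$ with $a<b<N/2$. The seeds $(a,N-b,k)$, with $1\le k-(N-a-b)\le\min(a,b-a)$, are never blocked. They are absent only in types $B$ and $C$, when $N-a-b$ is even and $\min(a,b-a)=1$. In type $C$ this means that $a=1$ and $b$ is odd, and then $p\vp_1+\vp_b$ has no seeds at all. In type $B$ it makes $(a,b,b-a+1)$ a seed. This seed is blocked exactly when $b=n$ and $2a\le n+1$, and it is then the only one. This leaves $\vp_1+\vp_n$ for $n$ even, and $\vp_2+\vp_3$ for $n=3$.

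\item Let $\mu=\vp_a+\vp_n$ with $a<n$ and $N=2n$. The seeds are $(a,n,n-a+u)$ with $1\le u\le\min(a,n-a)$, and they are blocked exactly when $2u>a$. So $\mu$ is very stable if and only if $a=1$, or the type is $C$ with $a\in\{2,3\}$ and $n-a$ even.
\end{itemize}

A very stable coweight contains only very stable pairs. So only the following families remain to be decided. Each has at most one basic seed, and $p,q\ge1$ unless stated otherwise.

\begin{center}\small
\begin{tabular}{llll}
\hline
type & $\mu$ & seed & blocked\\ \hline
$B_n$, $n$ even & $p\vp_1+q\vp_n$ & $(1,n,n)$ & iff $p=1$\\
$B_3$ & $p\vp_2+q\vp_3$ & $(2,3,2)$ & iff $p=q=1$\\
$C_n$, $n$ even & $p\vp_1+q\vp_n$ & $(1,n,n)$ & iff $q=1$\\
$C_n$, $n$ even & $\vp_2+q\vp_n$ & $(2,n,n)$ & iff $q=1$\\
$C_n$, $n$ odd & $p\vp_1+q\vp_n$ & none & \\
$C_n$, $n\ge5$ odd & $p\vp_1+\vp_3+q\vp_n$, $p\ge0$ & $(3,n,n-1)$ & iff $q=1$\\
$C_4$ & $p\vp_1+2\vp_3$ & $(3,3,2)$ & always\\
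${}^2A_{2n-1}$ & $\vp_1+q\vp_n$ & $(1,n,n)$ & iff $q=1$\\ \hline
\end{tabular}
\end{center}
This gives the rows $B$, $C$ and ${}^2A$ of Theorem~\ref{main}.

Next consider Case II of types $D_n$ and ${}^2D_n$. A very stable coweight is very stable for $B_{n-1}$, so we go through that row. The $\vp_a$ have no seeds. For $p\vp_1$ with $p\ge2$ the only possible seed is $z_1$, which is never blocked. It is a seed in type $D_n$ for $n$ odd, and in type ${}^2D_n$ for $n$ even. In type $D_4$ the seed $(2,2,2)$ of $2\vp_2$ has $k=n-a$, so it is not blocked. In type ${}^2D_n$ the seed $z_{n-1}$ makes $2\vp_{n-1}$ wobbly. There remain $\vp_1+\vp_{n-1}$ in type ${}^2D_n$ with $n$ odd, and $2\vp_2$ and $\vp_2+\vp_3$ in type ${}^2D_4$. They have no seed $z_a$, so they are very stable.

In Case I the coweights $p\om_{n-1}+q\om_n$ have no seeds. Let $a\le n-2$ be a wall. If $m_{n-1}>0$, one of $v_a\wedge v_{n-1}$ and $v_a\wedge v_n$ is an unblocked seed. So let $m_{n-1}=0$. The seeds of $\om_a+\om_n$ are the $w_{a,n,k}$ with $k$ even and $0\le k-(n-a)<\min(a,n-a)$. One of them is unblocked, except when $a=1$ and $n$ is even, or $a=2$ and $n$ is odd. In the first case $p\om_1+q\om_n$ has no seeds. In the second case $\om_2+\om_n$ is very stable, while $\om_2+2\om_n$ and $2\om_2$ are wobbly. This gives the rows $D$ and ${}^2D$.

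\subsection{Exceptional groups}

Let $\sigma=1$ until further notice. We write roots by their coefficients on the simple roots. For the coweights below, each nonzero $\g^d$ with $d\ge2$ is irreducible under $\g^0$. By $\mathfrak{sl}_2$-theory the kernel of $\ad f^0$ on $\g_k^d$ then has dimension $\max(0,\dim\g^d_k-\dim\g^d_{k-1})$. Counting roots in the plates of \cite{Bo} gives the following heights for a basis of this kernel in degrees at least $2$. Semicolons separate increasing degrees, and $p\ge2$.

\begin{center}\small
\begin{tabular}{llll}
\hline
$G_2$ & $p\om_2:\ 1;5$ & & \\
$F_4$ & $p\om_1:\ 1,4;11$ & $\om_3:\ 3,4,5;7;9$ & $p\om_4:\ 1,4;5$\\
$E_6$ & $p\om_2:\ 1,3,4;11$ & $\om_2+\om_3:\ 3,4,5;7;11$ & $\om_1+\om_6:\ 5,8$\\
$E_7$ & $\om_1:\ 17$ & $\om_2:\ 11$ & $2\om_2:\ 1,3,4,5,7;11$\\
 & $\om_5:\ 7,8,9;13$ & $\om_6:\ 9,13$ & $p\om_7:\ 1,5,9$\\
$E_8$ & $\om_1:\ 17,23$ & $\om_8:\ 29$ & \\ \hline
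\end{tabular}
\end{center}
The seeds are the entries of even height.

\begin{proposition}
In the exceptional types, every coweight not allowed by Theorem~\ref{main} is wobbly.
\end{proposition}

\begin{proof}
Let $\alpha$ be a long positive root of even height, with root vector $e_\alpha$. Then $(\ad e_\alpha)^2f_i=0$, and $[e_\alpha,f_i]\ne0$ only if $\alpha_i(\alpha^\vee)=1$. So if $\mu-\alpha^\vee$ is dominant, $e_\alpha$ is a seed satisfying (a). This applies to the following coweights, with $\alpha$ in brackets:
\begin{align*}
&G_2:\ \om_1\ (31);\qquad F_4:\ \om_2\ (1342),\ \ \om_1+\om_4\ (1122);\qquad E_6:\ \om_4\ (112321);\\
&E_7:\ \om_3\ (1234321),\ \ \om_2+\om_7\ (1223211);\\
&E_8:\ \om_2\ (13354321),\ \ \om_6\ (11233321),\ \ \om_7\ (23465431),\ \ \om_1+\om_8\ (22343211).
\end{align*}

The coweights $\om_1+\om_6$ of $E_6$ and $\om_5$ of $E_7$ have a seed of height $8$. It satisfies (b), because no basic invariant has degree $8l$ with $l\ge2$.

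The coweights $3\om_1$, $3\om_4$, $2\om_3$ of $F_4$, $3\om_2$ of $E_6$, and $2\om_2$ of $E_7$ have a seed of height $4$, with $j=2,2,3,2,1$ respectively. Condition (b) needs checking only in heights $7$ and $11$. The roots of these heights have degree at most $2j$ and $3j$ respectively, with two exceptions: $1222$ for $3\om_4$, and $1223210$ for $2\om_2$. Their root spaces are spanned by $[f^0,e_{1232}]$ and $[f^0,e_{1223211}]$. So (b) holds in all five cases.

The other minimal coweights not allowed by the theorem are wobbly on a subdiagram:
\begin{align*}
&F_4:\ \om_1+\om_3\ (B_3),\ \ \om_3+\om_4\ (A_2);\\
&E_6:\ 2\om_1,\ 2\om_3,\ \om_1+\om_2,\ \om_1+\om_3,\ \om_1+\om_5,\ 2\om_2+\om_3\text{ and their mirror images }(D_5),\\
&\phantom{E_6:{}}\ \om_3+\om_5\ (A_5);\\
&E_7:\ \om_4,\ 2\om_1,\ 2\om_6,\ \om_1+\om_2,\ \om_1+\om_6,\ \om_2+\om_6\ (E_6),\ \ \om_1+\om_7,\ \om_6+\om_7\ (A_6);\\
&E_8:\ \om_3,\ \om_4,\ \om_5,\ 2\om_1\ (E_7),\ \ 2\om_8\ (D_7).\qedhere
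\end{align*}
\end{proof}

\begin{proposition}
In the exceptional types, the coweights in Theorem~\ref{main} are very stable.
\end{proposition}

\begin{proof}
Up to the symmetry of $E_6$, the only ones with a seed are $2\om_1$, $\om_3$, $2\om_4$ in $F_4$ and $2\om_2$, $\om_2+\om_3$ in $E_6$. Each has a single seed $x$ up to scalars, of type $(4,1)$. Suppose that it has an extension $y$.

Let $H\supset T$ be the connected subgroup whose roots are those of height divisible by $4$. Put $\chi=\mu-\rho/4$, and let $P\subset H$ be the parabolic subgroup with roots $\{\alpha:\alpha(\chi)\le0\}$. Then $e^y\in H\setminus P$. Let $F$ be the sum of the $\g_\alpha$ of height congruent to $-1$ modulo $4$ with $\alpha(\chi)\le1/4$. It is $P$-stable, and \eqref{ext} says that $\Ad(e^{-y})f\in F$.

By the Bruhat decomposition, $e^yP=vwP$ with $w$ in the Weyl group of $H$ and $v$ in its negative maximal unipotent subgroup. Then $\Ad(v^{-1})f\in wF$. This vector is $f$ plus terms of lower height, and $wF$ is a sum of root spaces. So $f\in wF$, which means that
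$$\nu:=w\chi+\rho/4\quad\text{is dominant.}$$

For $F_4$ the group $H$ has type $A_1\times A_2$, with simple roots $\beta=1120$ and $1111$, $0121$. For $E_6$ it has type $A_1\times A_2\times A_2$, with simple roots $\beta=011110$ and $111100$, $001111$, $010111$, $101110$. Put $\phi=\alpha_1+2\alpha_3$ for $F_4$, and $\phi=\alpha_2+\alpha_3+\alpha_5$ for $E_6$. Then $\phi(\beta^\vee)=3$, and $\phi$ vanishes on the coroots of the $A_2$ factors.

In the four cases other than $2\om_4$ we have $\phi(\mu)=2$ and $\beta(\chi)=1$. The seed involves $e_\beta$, since $\ad f^0$ is injective on the span of the other root vectors in $\g_4^2$. So $e^yP$ differs from the base point in the factor $\mathbb P^1$ of $H/P$ belonging to $\beta$, and $w$ involves the reflection in $\beta$. Hence $\phi(\nu)=2-3<0$, which contradicts dominance.

For $\mu=2\om_4$ the three simple coroots of $H$ are
$$\beta^\vee=\om_1-\om_2+\om_3-\om_4,\qquad\gamma_1^\vee=2\om_1-\om_3+\om_4,\qquad\gamma_2^\vee=-2\om_1+\om_3,$$
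and $\beta,\gamma_1,\gamma_2$ take the values $-1,1,1$ on $\chi$. So $\nu=\mu+s\beta^\vee-q_1\gamma_1^\vee-q_2\gamma_2^\vee$ with $s\in\{0,1\}$. Dominance forces $s=0$ and $q_1=q_2$. Therefore either $w=1$, or $q_1=q_2=2$ and $\nu=0$.

If $w=1$, then $e^yP$ lies in the orbits of the base point under two opposite maximal unipotent subgroups, so $e^y\in P$. If $\nu=0$, then $wF\subset\g_{\ge-1}$, so $v$ centralises $f$. The exponents of $F_4$ are odd, so $v=1$. Then $e^yP$ is fixed by $T$, and again $e^y\in P$. Both cases contradict $e^y\notin P$.
\end{proof}

It remains to treat ${}^2E_6$. The eigenspaces of $\sigma$ are $\mathfrak f_4$ and its $26$-dimensional module $V$, whose nonzero weights are the short roots. We use the numbering of $F_4$. A very stable coweight is very stable for $F_4$, so it is one of $0$, $\om_1$, $2\om_1$, $\om_3$, $\om_4$, $2\om_4$. The new seeds lie in $V$ and have odd height.

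For $\om_1$ the module $V$ has no weight of degree at least $2$. For $\om_4$ it has only $1232$, of even height. So both are very stable. For $\om_3$ the weight $1231$ gives a seed of type $(7,2)$, and (b) holds because $\g_s=0$ for $s>11$. For $2\om_1$ the weight $1110$ gives a seed of type $(3,1)$. Here (b) holds because the only root of degree above $2$ is the highest one, of height $11$ and degree $4$. Finally $2\om_4$ is wobbly on the subdiagram ${}^2A_5$. The coweights $\om_1$ and $\om_4$ of $F_4$ are $\om_2$ and $\om_1+\om_6$ in the numbering of $E_6$. This completes the proof of Theorem~\ref{main}.

\subsection{Even minuscule coweights}

\begin{proposition}\label{fail}
Let $\g$ be simple and $\sigma=1$. The even very stable coweights coincide with the even minuscule ones if and only if $\g$ has type $A$.
\end{proposition}

\begin{proof}
Type $A$ is Theorem~\ref{old}. In each other type we exhibit a nonzero very stable coweight that is a sum of coroots of positive roots of even height.

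In $B_n$ take $2\om_1$, which is $e_1^\vee$ for $n=2$ and $(e_1-e_3)+(e_1+e_3)$ for $n\ge3$. In $C_n$ take $\om_2=e_1+e_2$. In $D_n$ take $(e_1+e_3)+(e_2+e_4)$, which is $2\om_4$, $\om_4+\om_5$ or $\om_4$ according as $n=4$, $n=5$ or $n\ge6$. In $G_2$ take $2\om_2=(11)^\vee+(31)^\vee$, and in $F_4$ take $\om_4=(1232)^\vee$.

In $E_6$, $E_7$, $E_8$ the roots of even height form subsystems $A_1\times A_5$, $A_7$, $D_8$. Each spans the sublattice of elements of even height in the root lattice. The coweights $2\om_2$, $4\om_7$, $\om_1$ have heights $22$, $54$, $46$ and lie in this sublattice. Being dominant, they are sums of positive roots of the subsystem.
\end{proof}

\begin{remark}
The example in type $B$ has a familiar global counterpart. The components of the moduli spaces for $\mathrm{Sp}(4,\R)$ and $\mathrm{SO}(n,n+1)$ found by Gothen \cite{Got} and Collier \cite{Co} retract onto fixed points for which every $\mu(c)$ is a multiple of the coweight $\om_1$ of $B_n$.
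\end{remark}

\begin{remark}\label{open}
Propositions~\ref{local} and~\ref{criterion} hold for all $G$, $\sigma$ and $\zeta$. Suppose that $\sigma=1$, that $\zeta$ has order $r$, and that no basic invariant has degree $lr$ with $l\ge3$. The induction in Lemma~\ref{extend}(b) then shows that $\mu$ is wobbly exactly when some seed satisfies the single quadratic condition \eqref{quad}. For exceptional groups and $r\ge3$ this applies except in thirteen cases: $r=3,4$ for $F_4$ and $E_6$; $r=3,4,6$ for $E_7$; and $r=3,4,5,6,8,10$ for $E_8$. In those cases, for ${}^2E_6$ with $\zeta\ne-1$, and for triality, we have not solved the equations \eqref{ext}.
\end{remark}

\end{document}
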